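\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\level}{\mathit{level}}
\newcommand{\size}{\mathit{size}}
\newcommand{\outl}{\mathit{out}}
\newcommand{\inl}{\mathit{in}}

\title{Incremental Cycle Detection, Topological Ordering,\\
and Strong Components by Level Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haeupler, Kavitha, Mathew, Sen, and
Tarjan that cycle detection, topological ordering, and strong component
maintenance can be done deterministically in $\bigO(m^{3/2})$ time, and also in
$\bigO(n^{5/2})$ time, when $m$ arcs are added on-line to a graph of $n$ vertices.
The original proof uses two separate algorithms, as does the simpler proof of
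Bender, Fineman, Gilbert, and Tarjan. We use one six-line procedure, a stripped-down
form of the sparse algorithm of Bender et al. If its backward search counts arcs,
it achieves the first bound. If that search counts vertices and stops at the head
of the new arc, it achieves the second. One reordering lemma accounts for
correctness in all cases. Both versions use linear space.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study three problems on a directed graph that grows one arc at a time: reporting
the first cycle, keeping a topological order until then, and keeping the strong
components in topological order thereafter. We first fix some terms. An arc $(x,y)$
has \emph{tail} $x$ and \emph{head} $y$. Vertex $x$ \emph{reaches} $y$ if there is a
path, possibly with no arcs, from $x$ to $y$. A total order of the vertices is
\emph{topological} if the tail of each arc precedes its head. The \emph{strong
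components} are the classes of vertices that reach one another. Contracting them
leaves a graph that is acyclic apart from loops, and a topological order of the
components is one of this graph with its loops ignored. For a static graph,
depth-first search finds the strong components and a topological order of them in
time linear in the number of vertices and arcs~\cite{Tarjan}. This is the only
result that we use without proof.

In the incremental setting the graph starts with $n$ vertices and no arcs, and
$m$ arcs arrive on-line. There are no loops or repeated arcs among them, so $m<n^2$.
The value of $m$ is not known in advance. As is customary, we state bounds assuming
$m=\Omega(n)$. After each addition we must be able to list the current order and to
compare two of its elements in constant time. If we maintain components, we must also
find the component of a given vertex in constant time.

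Marchetti-Spaccamela et al.~\cite{MNR} solved the acyclic problems in $\bigO(nm)$
total time. Haeupler et al.~\cite{HKMST} obtained the bounds $\bigO(m^{3/2})$ and
$\bigO(n^{5/2})$ for all three problems. Their sparse algorithm needs a dynamic
ordered list and repeated selection of medians. Their dense algorithm is analyzed by
decomposing its moves into swaps and bounding the total length of these by a
potential function. The simplest proof we know is that of Bender, Fineman, Gilbert,
and Tarjan~\cite{BFGT}, who get the better bounds
$\bigO(m\min\{m^{1/2},n^{2/3}\})$ and $\bigO(n^2\log n)$. Their sparse algorithm groups
the vertices into levels. It takes $\Theta(n^{8/3})$ time in the worst case on dense
graphs, so they need a second algorithm, which keeps a priority queue and a
logarithmic number of counters at each vertex. Each of the two then needs its own
extension to strong components. Cohen et al.~\cite{CFKR} treat sparse and dense graphs
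in one framework, at the price of randomization and logarithmic factors. More elaborate
methods give expected times of $\tilde{\bigO}(m\sqrt n)$~\cite{BC} and
$\tilde{\bigO}(m^{4/3})$~\cite{BK} for the acyclic problems, and $m^{1+o(1)}$ time for
cycle detection and strong components~\cite{CKLMP}.

Our goal is to prove both bounds of Haeupler et al.\ with as little machinery as
possible. In Section~\ref{sec:cut} we show that the order can be repaired at
\emph{any} position, whether or not the new arc closes a cycle. This replaces the case
analyses of earlier correctness proofs and leaves only the question of which position
to use. In Section~\ref{sec:level} we answer it with \emph{level search}, which handles
the acyclic problems in $\bigO(m^{3/2})$ time. Unlike the sparse algorithm
of~\cite{BFGT}, it runs on ordinary incidence lists, with no record of which arcs lie
within a level. In Section~\ref{sec:strong} we add a pruning rule and obtain the same
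bound for strong components. In Section~\ref{sec:dense} we change two lines and
obtain $\bigO(n^{5/2})$ for all three problems, so no separate dense algorithm is
needed. Section~\ref{sec:remarks} contains some remarks.

Most of our ingredients come from earlier work. The levels, the truncated backward
search, the forward search that raises levels, the use of decreasing stamps, and the
restriction to arcs within a level in Section~\ref{sec:strong} are due to Bender et
al.~\cite{BFGT}. So is the idea of bounding a level by counting ancestors, starting
from the earliest of a set of witnesses. Letting the level itself be the search budget
is due to Gu\'eneau et al.~\cite{GJCP}. Reordering about a threshold comes from the
two-way searches of~\cite{AHRSZ,HKMST}. Stopping a search at the other end of the new
arc, and charging it to newly connected pairs, goes back to~\cite{MNR}. What we believe
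is new is that ordinary lists suffice in Section~\ref{sec:level} and, more importantly,
that levels combined with this last idea give the dense bound.

\section{Reordering at a Cut}\label{sec:cut}

Consider a graph with a topological order $<$, to which an arc $(v,w)$ is about to be
added. A \emph{cut} divides the order into a prefix $P$ and a suffix $S$, either of
which may be empty. Given a cut, define the following sets in the graph before the
addition:
\[
F=\{x\in P \mid w \text{ reaches } x\},\qquad
B=\{y\in S \mid y \text{ reaches } v\}.
\]
To \emph{reorder at the cut}, add the arc, run the static algorithm on the subgraph
induced by $F\cup B$, and form the following list: $P-F$ in its old order, then the
strong components of the subgraph in topological order, then $S-B$ in its old order.

\begin{lemma}\label{lem:cut}
For any cut, this list consists of the strong components of the new graph in
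topological order.
\end{lemma}

\begin{proof}
If an old arc has its head in $P-F$, then its tail is in $P$, because the order is
topological, and not in $F$, because the head is not. Thus no old arc enters $P-F$ from
outside. Symmetrically, no old arc leaves $S-B$. The new arc has its head outside $P-F$
and its tail outside $S-B$, by the definitions of $F$ and $B$. Hence no arc leads from a
later to an earlier one of the sets $P-F$, $F\cup B$, $S-B$, and every cycle lies within
one of them. The first and third contain only old arcs, which the old order respects.
\end{proof}

To find $F$ and $B$ we keep for each vertex $x$ lists $\outl(x)$ and $\inl(x)$ of its
outgoing and incoming arcs. The \emph{forward search} starts at $w$ and \emph{scans},
once, each vertex it arrives at that lies before the cut. A scan of $x$
\emph{traverses} the arcs on $\outl(x)$, arriving at their heads. Since a path that ends
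in $P$ lies entirely in $P$, the scanned vertices are exactly those of $F$. The
\emph{backward search} is symmetric: it starts at $v$, uses the lists $\inl(y)$, and scans
exactly the vertices of $B$.

No old arc leads from $B$ to $F$, so every old arc within $F\cup B$ has its tail in $F$ or
its head in $B$, and is traversed by one of the searches. The static algorithm therefore
takes $\bigO(1)$ time plus $\bigO(1)$ per traversal.

\section{Level Search}\label{sec:level}

In this section we stop at the first cycle. Each vertex has a positive integer
\emph{level}, initially~$1$, and levels are non-decreasing along the order, which is
initially arbitrary. The \emph{start of level $k$} is the cut whose prefix consists of the
vertices of level less than $k$. We try to reorder at the start of the level of $v$. If
finding $B$ takes too long, we use the start of the next level, where $B$ is empty.
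Figure~\ref{fig:add} defines the method. If the static algorithm in line~6 finds a
component of two or more vertices, we report a cycle and stop at once.

\begin{figure}[ht]
\centering
\begin{tabular}{rl}
\multicolumn{2}{l}{\textbf{procedure} \textsc{Add}$(v,w)$}\\
1 & \textbf{if} $v\le w$ \textbf{then} store $(v,w)$ on $\outl(v)$ and $\inl(w)$; \textbf{return}\\
2 & $k=\level(v)$; put the cut at the start of level $k$\\
3 & search backward for $B$, giving up as soon as $k$ arcs have been traversed\\
4 & \textbf{if} the search gave up \textbf{then} $B=\{\}$; $k=k+1$; put the cut at the start of level $k$\\
5 & search forward for $F$\\
6 & store $(v,w)$; reorder at the cut; give every member of $F\cup B$ level $k$
\end{tabular}
\caption{Level search.}\label{fig:add}
\end{figure}

\begin{theorem}\label{thm:correct}
Level search reports the first cycle and maintains a topological order until then.
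Levels remain non-decreasing along the order, and an addition changes only the levels of
the vertices in $F$, all of which rise.
\end{theorem}

\begin{proof}
If line~1 returns, the order is still topological. Otherwise $F$ and $B$ are the sets
defined by the final cut: if the backward search gives up, the cut moves past $v$, so $B$
is indeed empty. Thus Lemma~\ref{lem:cut} applies. Levels are at most $k$ before the cut
and at least $k$ after it, so vertices of level $k$ can be placed there. The vertices of
$F$ had level less than $k$. Those of $B$ lay between the cut and $v$, so they already had
level $k$.
\end{proof}

The running time depends on two quantities: the highest level $L$ ever held by a vertex,
and the total number $T$ of backward traversals.

\begin{lemma}\label{lem:work}
If comparisons take constant time, level search takes $\bigO(mL+T)$ time, not counting the
time to locate cuts and to move vertices in the order.
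\end{lemma}

\begin{proof}
An addition takes $\bigO(1)$ time plus $\bigO(1)$ per traversal. When an arc is traversed
forward, its tail is in $F$ and rises in level, unless the algorithm stops. Hence each arc
is traversed forward at most $L$ times.
\end{proof}

\begin{lemma}\label{lem:levels}
$L\le 1+\sqrt{2m}$.
\end{lemma}

\begin{proof}
Let $\size(x)$ be the number of arcs whose head reaches $x$ and is not $x$ itself. While
the graph is acyclic, sizes do not decrease along paths or over time. We show by induction
on the additions that
\begin{equation}\label{eq:size}
\size(x)\ge\binom{\level(x)}{2}\quad\text{for every } x.
\end{equation}
This holds initially, and it gives $(L-1)^2\le 2m$.

Consider an addition that creates no cycle, and let $k=\level(v)$. Afterward $v$ reaches
all of $F$, so \eqref{eq:size} is preserved if $F$ rises only to level $k$. Suppose instead
that the backward search gives up. The heads of the $k$ traversed arcs are on level $k$ and
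reach $v$. Let $u$ be the earliest of these heads in the old order. None of the $k$ arcs
counts toward the old size of $u$, since none has its head before $u$. All of them count
toward the new size of $w$, as do all arcs that counted toward $u$. The new size of $w$ is
thus at least $\binom k2+k=\binom{k+1}2$, and $w$ reaches all of $F$.
\end{proof}

\begin{theorem}\label{thm:sparse}
Level search takes $\bigO(m^{3/2})$ time over $m$ arc additions.
\end{theorem}

\begin{proof}
Each backward search traverses at most $L$ arcs, so $T\le mL$. By Lemmas~\ref{lem:work}
and~\ref{lem:levels} it remains only to represent the order. Keep each level in a doubly
linked list. Line~6 removes the vertices of $F\cup B$ from their lists and pushes them, last
one first, onto the front of list $k$. Whenever a vertex is pushed, including initially,
stamp it with the value of a counter and decrement the counter. The order is then
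lexicographic by level and stamp, and the side of the cut on which a vertex lies is given by
its level. A comparison or a move takes constant time, and an addition moves at most two more
vertices than it traverses arcs. If a single list is wanted, chaining the nonempty levels
together takes $\bigO(L)$ time per addition.
\end{proof}

\section{Strong Components}\label{sec:strong}

To continue past cycles we run level search on the strong components, which we call
\emph{nodes}. We regard each arc as joining the nodes that contain its ends, so there may be
loops and parallel arcs; neither affects Lemma~\ref{lem:cut}. Line~6 no longer stops.
Instead it merges the nodes of each component found by the static algorithm and concatenates
their lists. Each vertex stores the name of its node, and a merge renames the vertices of all
but a largest one of the merged nodes. A renamed vertex sees its node at least double in
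cardinality, so merging takes $\bigO(n\log n)$ time in all.

We must keep the arcs into a large node from being counted again each time it absorbs another
node. The following two rules do this.

\begin{description}
\item[Prune.] When a backward scan of $y$ finds an arc $(x,y)$ such that $x=y$, or
$\level(x)<\level(y)$, or this scan has already traversed an arc from $x$, it deletes the arc
from $\inl(y)$. This is not a traversal, and the search does not arrive at $x$ by it.
\item[Restore.] When the forward search traverses an arc $(x,y)$ that is missing from
$\inl(y)$, it puts the arc back.
\end{description}

The tests take constant time if each arc has a bit saying whether it is on an incoming list,
and each scan marks the tails it arrives at with its own serial number. Nothing is ever deleted
from an outgoing list.

\begin{theorem}\label{thm:strong-correct}
Level search with pruning maintains the strong components and a topological order of them.
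The assertions about levels in Theorem~\ref{thm:correct} hold for nodes.
\end{theorem}

\begin{proof}
We add the following invariant to the induction: if there is an arc from $x$ to $y$, where $x$
and $y$ are distinct nodes on the same level, then $\inl(y)$ contains such an arc.

Given the invariant, a completed backward scan of $y$ traverses one arc from each other node on
its level that has an arc to $y$. Every path from $B$ to $v$ stays on the level of $v$. Hence a
backward search that does not give up finds $B$ and, except for loops and parallel copies, all
arcs within $B$. The proof of Theorem~\ref{thm:correct} now applies.

It remains to check the invariant. A new arc is stored on an incoming list. An arc joining
distinct nodes on one level is pruned only if a parallel arc remains. If an old arc $(x,y)$ has
$\level(x)<\level(y)$, the two levels can become equal only when $x$ is in $F$, and then the arc
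is restored. Finally, a merge concatenates the lists of nodes that have the same level.
\end{proof}

\begin{lemma}\label{lem:strong-levels}
With pruning, $L\le 1+\sqrt{2m}$, even in the presence of cycles.
\end{lemma}

\begin{proof}
Now let $\size(x)$ be the number of arcs of the graph, pruned or not, whose head reaches node $x$
or lies in it. Sizes do not decrease along paths, under arc additions, or under merges. After an
addition $v$ reaches all of $F$. Thus, to preserve \eqref{eq:size}, it suffices to show that if a
backward search on level $k$ gives up, then $\size(v)\ge\binom{k+1}2$ before the addition.

Let $u$ be the earliest \emph{tail} of the $k$ traversed arcs. It is on level $k$ and reaches $v$.
None of these arcs is a loop, so their heads all follow $u$. They therefore count toward $v$ but
not toward $u$, and $\size(v)\ge\size(u)+k\ge\binom{k+1}2$.
\end{proof}

\begin{theorem}\label{thm:strong-time}
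Level search with pruning takes $\bigO(m^{3/2})$ time over $m$ arc additions.
\end{theorem}

\begin{proof}
Each deletion from an incoming list undoes either the storing of a new arc or a restoration by a
forward traversal. Thus Lemma~\ref{lem:work} still holds, with $\bigO(n\log n)$ added for merging.
The rest follows as in Theorem~\ref{thm:sparse}, using Lemma~\ref{lem:strong-levels}.
\end{proof}

\section{Limited Level Search}\label{sec:dense}

For dense graphs we want only $\bigO(\sqrt n)$ levels, so we make the backward search count nodes
instead of arcs. A single search may then traverse many arcs, but we can pay for it if it scans
nothing before $w$. \emph{Limited level search} is the algorithm of Section~\ref{sec:strong} with
two changes.

\begin{enumerate}
\item In line~2, if $\level(w)=k$, put the cut immediately before $w$ instead.
\item In line~3, give up as soon as the search has arrived at $k$ distinct nodes other than $v$.
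\end{enumerate}

The count includes nodes before the cut, although these are not scanned. Because of pruning, every
node counted is on level $k$.

\begin{theorem}\label{thm:dense-correct}
Limited level search maintains the strong components and a topological order of them. Its first
merge occurs when the first cycle is created.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cut} allows any cut. If we reorder immediately before $w$, then $F$ is empty, $B$
lies on level $k$, and levels are at most $k$ before the cut and at least $k$ after it. These facts
are all that the proofs of Theorems~\ref{thm:correct} and~\ref{thm:strong-correct} require of the
cut, and neither proof depends on when the search gives up.
\end{proof}

\begin{lemma}\label{lem:dense-levels}
In limited level search, $L\le 1+\sqrt{2n}$.
\end{lemma}

\begin{proof}
Let $\size(x)$ be the number of vertices in the nodes that reach $x$, including $x$ itself, and prove
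\eqref{eq:size} as in Lemma~\ref{lem:strong-levels}. A search that gives up on level $k$ has found
$k+1$ nodes on that level, including $v$, that reach $v$. If $u$ is the earliest of them, the other $k$
do not reach $u$. Hence $\size(v)\ge\size(u)+k\ge\binom{k+1}2$.
\end{proof}

\begin{lemma}\label{lem:scans}
Over all additions, the backward searches do at most $2n^2$ scans and at most $2n^2L$ traversals.
\end{lemma}

\begin{proof}
Suppose the addition of $(v,w)$ causes a backward scan of a node $y\ne w$. By the first change, $y>w$,
so $y$ does not reach $w$ before the addition. Since $y$ reaches $v$, it reaches $w$ afterward. Charge
the scan to a pair $(a,b)$, where $a$ is a vertex of $y$ and $b$ is a vertex of $w$. An ordered pair of
vertices becomes connected by a path only once, so no pair is charged twice. Counting the scans of $w$
as well, there are at most $n^2+m\le 2n^2$ scans.

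The arcs traversed in one scan have distinct tails, all of which precede $v$. By the second change there
are at most $k\le L$ of them.
\end{proof}

Since a cut can now fall inside a level, stamps no longer suffice to represent the order. We can afford
$\bigO(\sqrt n)$ time per move, however, so we use a \emph{tiered vector}~\cite{GK}. Divide the order into
consecutive blocks of $\lceil\sqrt n\,\rceil$ nodes, of which only the last may be incomplete. Store each
block in a circular array, along with the index of its first cell, and let each node record its block and
its cell. Then the position of a given node, and the node in a given position, can be computed in constant
time. To insert a node, shift the entries of one block. This may push out the last entry of that block,
which goes to the front of the next block, and so on, in constant time per block. Deletion reverses this
process. Each takes $\bigO(\sqrt n)$ time.

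\begin{theorem}\label{thm:dense-time}
Limited level search takes $\bigO(n^{5/2})$ time over all arc additions.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dense-levels} and~\ref{lem:scans}, both $mL$ and $T$ are $\bigO(n^{5/2})$.
Lemma~\ref{lem:work}, extended as in the proof of Theorem~\ref{thm:strong-time}, thus covers everything
except locating cuts and moving nodes. Binary search locates the start of a level in $\bigO(\log n)$ time.
Line~6 deletes the nodes of $F\cup B$ from the order and inserts at most as many. Over all additions the
sets $F$ have at most $nL$ members, since each member contains a vertex whose level rises. The sets $B$
have at most $2n^2$ members, since each member is scanned. Hence there are $\bigO(n^2)$ insertions and
deletions, which take $\bigO(n^{5/2})$ time.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorems~\ref{thm:sparse}, \ref{thm:strong-time}, and~\ref{thm:dense-time}, with the corresponding
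correctness theorems, give both time bounds of~\cite{HKMST} for all three problems. Every version is
deterministic and uses $\bigO(n+m)$ space, whereas the dense algorithm of~\cite{HKMST} needs either an
adjacency matrix or hashing. Like that algorithm, limited level search numbers the components consecutively
from~$1$ in topological order, and the numbering and its inverse can be evaluated in constant time.

We have simplified the proof, not improved the bounds; in particular, the dense algorithm of~\cite{BFGT} is
asymptotically faster than ours. Also, level search is not \emph{local} in the sense of~\cite{HKMST}, since
it can move vertices that do not lie between $w$ and $v$. The lower bounds in that paper concern local
algorithms and its own dense algorithm, and we have not revisited them.

In limited level search the forward searches take only $\bigO(m\sqrt n)$ time in all. We leave open whether
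an equally simple method can bring the backward searches and the reordering within this bound. Such a method
would give both $\bigO(m^{3/2})$ and $\bigO(n^{5/2})$ with a single stopping rule.

\end{document}
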